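\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{eg}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\tp}{\mathrm{top}}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\Res}{Res}

\title[Newton polytopes of input-output equations]{Polynomial dynamical systems: input-output equations and their Newton polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

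\begin{document}

\begin{abstract}
We determine the Newton polytope of the minimal input-output equation of a generic polynomial ODE model with one output, for any number of states and inputs and any total degrees. Its support function is an integral built from the minors of one explicit matrix, whose number of rows is one more than the number of hidden states. This settles, in every dimension, the case of the sharp support problem left open by Mukhina and Pogudin. We deduce closed formulas for the degree in each variable and an explicit description of the polytope for three-dimensional systems. We also find the polytope for models with symbolic parameters. The proofs use linear algebra over a valued field and a dimension count.
\end{abstract}

\maketitle

\section{Introduction}

An input-output equation of an ODE model is a differential equation that relates the measured quantities and does not involve the hidden states. Such equations underlie the differential-algebra approach to parameter identifiability~\cite{DGHP}, and they are expensive to compute. If their monomials are known in advance, however, the coefficients can be found from power-series solutions by linear algebra~\cite{MP1}. We therefore ask: \emph{What is the Newton polytope of the minimal input-output equation of a generic model with given degrees?}

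Mukhina and Pogudin~\cite{MP1} studied autonomous systems in which one coordinate is measured. The equation for this coordinate has degree $d$, and the others have degree $D$. They bounded the polytope and proved the bound sharp when $d\le D$ or the system is planar. For $d>D$, their experiments indicate that the bound is not sharp, and that no bound using only the supports of the differentiated equations can be. Mohr and Mukhina~\cite{MM} computed such support-based bounds and recorded the case $d>D$ as open. Further upper bounds were given in~\cite{MP2} for polynomial outputs and symbolic parameters, and by Jeronimo and Lanciano~\cite{JL} for models with inputs.

Here we find the polytopes themselves; see Table~\ref{tab:summary}. Our main result, Theorem~\ref{thm:main}, is a formula for the support function. The equation typically has degree at least exponential in the number of states, but the formula can be evaluated in randomized time polynomial in the dimensions, degrees, and weights (Corollary~\ref{cor:alg}).

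\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\hline
{\bf Model} & {\bf Previously known} & {\bf Exact polytope}\\ \hline
Measured coordinate, $d\le D$ or planar & Exact \cite{MP1} & Theorem~\ref{thm:main}\\
Measured coordinate, $d>D$ & Upper bounds \cite{MM,MP1} & Theorems~\ref{thm:main} and~\ref{thm:3d}\\
Polynomial output, no inputs & Upper bound \cite{MP2} & Corollary~\ref{cor:simplex}\\
Polynomial output, with inputs & Upper bounds \cite{JL} & Theorem~\ref{thm:main}\\
Polynomial output, with parameters & Upper bounds \cite{JL,MP2} & Theorem~\ref{thm:param}\\ \hline
\end{tabular}
\caption{Newton polytopes of input-output equations of generic models.}\label{tab:summary}
\end{table}

Our formula has several relatives. For polynomials with independent generic coefficients, the Newton polytope of the eliminant is a mixed fiber polytope~\cite{EK,SY}. Integral formulas for root counts appear in work of Philippon and Sombra~\cite{PS}. Esterov's engineered complete intersections~\cite{Est} handle linear relations among coefficients through a sequence of piecewise linear functions, and our functions $\varphi_j$ are analogous to these. In our setting the coefficients of the differentiated equations are related nonlinearly. The main step is to show that these relations cause no cancellation beyond what one matrix of iterated integrals records (Proposition~\ref{prop:trans}).

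Section~\ref{sec:background} introduces the models and recalls facts on resultants. Section~\ref{sec:main} contains the main theorem and its proof. In Section~\ref{sec:degrees} we compute degrees and treat parameters, and in Section~\ref{sec:examples} we work out the three-dimensional case and compare with published experiments. Remaining questions are in Section~\ref{sec:discussion}.

\section{Background}\label{sec:background}

We work over $\C$. Fix integers $n,d,D\ge1$, and put
\[
a_j=1+j(D-1),\qquad d_j=d+j(D-1),\qquad N=d_0d_1\cdots d_n .
\]
Let $x=(x_1,\dots,x_n)$ and $u=(u_1,\dots,u_m)$, where $m\ge0$. Let $f_1,\dots,f_n\in\C[x,u]$ have degree at most $D$, and let $g\in\C[x,u]$ have degree at most $d$. A \emph{control model} is a system
\begin{equation}\label{eq:control}
x'=f(x,u),\qquad y=g(x,u),
\end{equation}
with inputs $u$ and output $y$. A \emph{projection model} has $m=1$ and is the autonomous system
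\begin{equation}\label{eq:projection}
x'=f(x,u),\qquad u'=g(x,u)
\end{equation}
of dimension $n+1$, in which $u$ is measured. These are the models of~\cite{MP1}. We treat both kinds at once, with the convention that $y^{(j)}$ means $u^{(j+1)}$ in a projection model. A property holds for \emph{generic} models if it holds on a dense Zariski-open set of pairs $(f,g)$.

\subsection{Input-output equations}
An \emph{input-output polynomial} is a nonzero polynomial in $u$, $y$, and their derivatives that vanishes along every solution. Among those of least order in $y$, there is an irreducible one, unique up to a scalar~\cite{JL,MP1}. We denote it by $P$.

The \emph{signal variables} are the $u_i^{(j)}$ and $y^{(j)}$ with $0\le j\le n$. For a projection model they are $u,u',\dots,u^{(n+1)}$. Define
\[
L=\sum_i f_i\frac{\partial}{\partial x_i}+\sum_{i,k}u_i^{(k+1)}\frac{\partial}{\partial u_i^{(k)}},
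\qquad F_j=L^jg-y^{(j)} .
\]
If $x_i$ has weight $1$ and $u_i^{(k)}$ has weight $a_k$, then $L^jg$ has weighted degree at most $d_j$. So $F_j$ has degree at most $d_j$ in $x$, and its part $F_j^{\tp}$ of degree $d_j$ in $x$ contains no signal variables. Similarly, $f^{\tp}$ and $g^{\tp}$ denote the parts of degrees $D$ and $d$ in $x$. Let
\[
R=\Res(F_0,\dots,F_n)
\]
be the Macaulay resultant with respect to $x$, for the degrees $d_0,\dots,d_n$. We use the following classical facts; see \cite[Chapter 3]{CLO} and \cite[Chapters 3 and 13]{GKZ}.

\begin{proposition}\label{prop:res}
Let $F_0,\dots,F_n$ be polynomials in $x$ of degrees at most $d_0,\dots,d_n$ over an algebraically closed field of characteristic zero.
\begin{enumerate}
\item The resultant is homogeneous of degree $N/d_j$ in $F_j$. It vanishes exactly when the homogenizations have a common zero in $\PP^n$.
\item If $F_0^{\tp},\dots,F_{n-1}^{\tp}$ have no common zero other than $0$, then $F_0,\dots,F_{n-1}$ have $N/d_n$ common zeros $x$, counted with multiplicity, and
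\[
\Res(F_0,\dots,F_n)=\pm\Res(F_0^{\tp},\dots,F_{n-1}^{\tp})^{d_n}\prod_xF_n(x).
\]
\item Suppose that the homogenizations have exactly one common zero $p$, and that their Jacobian matrix at $p$ has rank $n$. Then the derivative of the resultant in a direction $(\dot F_j)$ is nonzero exactly when $(\dot F_j(p))$ is outside the column span of that matrix.
\end{enumerate}
\end{proposition}

\subsection{Newton polytopes}
The Newton polytope $\Newt(P)$ is the convex hull of the exponent vectors of $P$. A \emph{weight} $\omega$ assigns a rational number to each signal variable. The weighted degree $\deg_\omega P$ is the support function of $\Newt(P)$, so these degrees determine the polytope.

\begin{eg}\label{ex:run}
Consider a projection model with $n=2$, $d=2$, and $D=1$, and let $e_k$ be the exponent of $u^{(k)}$. The bound of \cite[Theorem 1]{MP1} reduces to
\[
e_0+e_1+e_2+2e_3\le8,\qquad e_0+e_1+2e_2+3e_3\le12 .
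\]
It allows $271$ monomials. Random polynomials with the Newton polytopes of the $F_j$ give a polytope with $266$ lattice points, whereas random models give $261$ \cite[Section 4]{MP1}.
\end{eg}

\begin{question}\label{q:main}
For a generic model and an arbitrary weight $\omega$, what is $\deg_\omega P$?
\end{question}

\section{Results on Newton polytopes}\label{sec:main}

We answer Question~\ref{q:main} using the tree-shaped iterated integrals that arise in Picard iteration, as in the expansions of Butcher~\cite{But} and Fliess~\cite{Fli}.

\begin{defn}\label{def:M}
Let $\rho$ be a new variable. Working modulo $t^{n+1}$, put
\[
u_i(t)=\sum_{j=0}^nu_i^{(j)}\frac{t^j}{j!},\qquad y(t)=\sum_{j=0}^ny^{(j)}\frac{t^j}{j!}.
\]
Let $\mathcal T$ be the smallest set that contains $1,\rho,u_1(t),\dots,u_m(t)$ and is closed under
\[
(q_1,\dots,q_D)\longmapsto\int_0^tq_1\cdots q_D .
\]
It is finite, because an expression with more than $n$ integrations is zero. The \emph{integral matrix} $M$ has rows $0,\dots,n$. Its columns are the coefficient vectors of $y(t)$ and of all products of $d$ elements of $\mathcal T$, repetitions allowed.

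Given a weight $\omega$ and a real number $r$, give $\rho$ the weight $r$. Let $\Delta_j(r)$ be the largest weighted degree of a $(j+1)\times(j+1)$ minor in rows $0,\dots,j$ of $M$. With $\Delta_{-1}=0$, set
\[
\varphi_j=\Delta_j-\Delta_{j-1},\qquad \Pi(r)=\varphi_0'(r)\varphi_1'(r)\cdots\varphi_n'(r).
\]
\end{defn}

Each $\varphi_j$ is continuous and piecewise linear, with integer slopes and rational intercepts. So $\Pi$ is a step function with finitely many breakpoints, all rational.

\begin{theorem}[Support function]\label{thm:main}
For a generic control model or projection model, $P=R$ up to a scalar, and for every weight $\omega$,
\begin{equation}\label{eq:main}
\deg_\omega P=\int_0^\infty\bigl(N-\Pi(r)\bigr)\,dr .
\end{equation}
\end{theorem}

\begin{eg}[Example~\ref{ex:run}, continued]\label{ex:run2}
Take $\omega=(3,4,6,8)$. For $r<3$ we have $\varphi_0'=0$. For $r\ge3$, the computation in Section~\ref{sec:examples} gives
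\[
\Delta_0=2r,\qquad\Delta_1=\max(4r,3r+4),\qquad\Delta_2=\max(6r,5r+6).
\]
So $\Pi$ equals $0$, $4$, and $8$ on $(0,3)$, $(3,6)$, and $(6,\infty)$, and $\deg_\omega P=36$. The inequality $3e_0+4e_1+6e_2+8e_3\le36$ excludes exactly ten of the $271$ monomials.
\end{eg}

To prove the theorem, we evaluate the product in Proposition~\ref{prop:res}(2) over a valued field. We show that $F_0,\dots,F_{n-1}$ have $\varphi_0'(r)\cdots\varphi_{n-1}'(r)$ zeros of size at most $r$, and that $F_n$ has size $\varphi_n(r)$ at each zero of size $r$. The weight $\omega$ is fixed for the rest of this section.

\subsection{Modules of truncated power series}
Let $\K$ be the field of Hahn series $\sum_ac_aT^a$ with complex coefficients and real exponents, where every nonempty subset of the support has a maximum. It is algebraically closed. The \emph{degree} of a series is its largest exponent. Let $\cO$ be the valuation ring of series of degree at most $0$. The \emph{reduction} of an element of $\cO$ is its coefficient of $T^0$.

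Give each signal variable $z$ the value $c_zT^{\omega(z)}$, where the $c_z\in\C$ are algebraically independent over $\mathbb Q$. Let $k_0$ be the field generated by the $c_z$. For $r\ge0$, set $\rho=T^r$. Every minor of $M$ is a power of $\rho$ times a polynomial in the signal variables with rational coefficients. Hence its degree in $\K$ is its weighted degree.

In $\K[t]/(t^{n+1})$, let $U$ be the $\cO$-span of $1$ and the $u_i(t)$. Let $X$ be the span of $\rho$ and the integrals in $\mathcal T$, and let $Y$ be the span of the columns of $M$. Then
\begin{equation}\label{eq:XY}
X=\cO\rho+\int_0^t(X+U)^D,\qquad Y=(X+U)^d+\cO\,y(t),
\end{equation}
where a power of a module is the span of the corresponding products. Moreover, $X$ is the smallest module satisfying the first equation.

The modules $X$, $Y$, and $(X+U)^D$ are finitely generated and contain every $t^j$. Each has a \emph{triangular basis} $z_0,\dots,z_n$, meaning that $z_j$ has order $j$ in $t$. To obtain one, choose a generator whose constant term has largest degree, use it to clear the constant terms of the others, and continue with $t,t^2,\dots$. The coefficient of $t^j$ in $z_j$ is the $j$-th \emph{pivot}. Define
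\[
r_0=\max\bigl(0,\ \omega(u_1),\dots,\omega(u_m),\ \omega(y)/d\bigr).
\]

\begin{lemma}\label{lem:basic}
Let $r\ge0$.
\begin{enumerate}
\item The $j$-th pivot of $Y$ has degree $\varphi_j(r)$.
\item We have $\varphi_0(r)=d\max(r,r_0)$. So $\Pi=0$ on $(0,r_0)$.
\item If $a_jr\ge\omega(u_i^{(j)})$ and $d_jr\ge\omega(y^{(j)})$ for all $i$ and all $j\le n$, then $X=X+U$ has basis $(\rho^{a_j}t^j)$ and $Y$ has basis $(\rho^{d_j}t^j)$. So $\varphi_j(r)=d_jr$.
\item The numbers $\varphi_j(r)$ do not change if the negative entries of $\omega$ are replaced by $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maximal minors of any generating set of $Y$ modulo $t^{j+1}$ generate the same $\cO$-submodule of $\K$. So $\Delta_j(r)$ is the sum of the degrees of the pivots $0,\dots,j$, which gives (1). Part (2) is read from row $0$ of $M$. In (3), the stated monomials are obtained from $\rho$ alone by products and integrals, and their spans satisfy~\eqref{eq:XY}. In (4), the series $u_i(t)$ and $y(t)$ change by elements of $\cO[t]$, which leaves $X$, $X+U$, and $Y$ unchanged.
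\end{proof}

We call $r$ \emph{large} if $r>0$ and all inequalities in (3) are strict. For large $r$ we use triangular bases consisting of monomials.

\subsection{Reduced trajectories}
Fix $r\ge r_0$. Let $\cF$ be the space of polynomials in $(x,u)$ of degree at most $D$. Let $\cG$ be the space of polynomials $G=g(x,u)-g_0y$ with $\deg g\le d$ and $g_0\in\C$. The extra coefficient $g_0$ makes $\cG$ a vector space. While using it we put $F_j=L^jg-g_0y^{(j)}$; dividing by $g_0$ returns us to the original models.

Let $(\cP,\delta,Z)$ stand for either $(\cF,D,(X+U)^D)$ or $(\cG,d,Y)$. Compute a triangular basis $z_0,\dots,z_n$ of $Z$ as above. Because $r\ge r_0$, we may take $z_0=\rho^\delta$. For $X$ we use the basis $b_0=\rho$, $b_{i+1}=\int_0^tz_i$, where the $z_i$ are those of $(X+U)^D$.

Each $p\in\cP$ is uniquely a sum $\sum\beta\,p_{\beta,k}(x)$, where $p_{\beta,k}$ is an arbitrary form of degree $k$. Here $\beta$ runs over the monomials in $u$ of degree at most $\delta-k$; for $\cG$ there is also the pair $(\beta,k)=(y,0)$. The series $\beta(t)b^\nu$, with $\nu=(\nu_0,\dots,\nu_n)$ and $|\nu|=k$, generate $Z$. Let $C_{i;\beta,\nu}$ be the reduction of the $z_i$-coordinate of $\beta(t)b^\nu$. Since these series generate $Z$ and the bases are triangular,
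\begin{equation}\label{eq:C}
\text{the rows of $C$ are independent,\quad and\quad $C_{i;\beta,\nu}=0$ if }\textstyle\sum_l l\nu_l>i .
\end{equation}

Take $x(t)=\sum_iw_ib_i$, where $w_i\in\cO^n$ has reduction $v_i\in\C^n$. Evaluating $p$ at $x(t)$ and the signals gives an element of $Z$. The reduction of its $z_i$-coordinate is
\[
\lambda_i(p)=\lambda_i(p;v_0,\dots,v_i)=\sum_{\beta,\nu}C_{i;\beta,\nu}\,p_{\beta,\nu}(v),
\]
where $p_{\beta,\nu}(v)$ is the coefficient of $s^\nu$ in $p_{\beta,|\nu|}(\sum_ls_lv_l)$. For fixed $v$, each $\lambda_i$ is a linear form on $\cP$.

Let $\theta_{\beta,k}$ be the reduction of $\beta(0)\rho^{k-\delta}\in\cO$, and put $\tilde p=\sum\theta_{\beta,k}p_{\beta,k}$. Then $\lambda_0(p)=\tilde p(v_0)$. By the definition of $r_0$,
\begin{equation}\label{eq:tilde}
\tilde p=p^{\tp}\ \text{ if }r>r_0;\qquad\text{some }\theta_{\beta,0}\ne0\ \text{ if }r=r_0\text{ and }\cP=\cG .
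\end{equation}
For $j\ge1$, the vector $v_j$ enters $\lambda_j$ only through the generators $\beta(t)b_0^{k-1}b_j$. Their entries in row $j$ of $C$ are $\kappa_j\theta_{\beta,k}$, where $\kappa_j$ is the entry of $b_0^{\delta-1}b_j$. Writing $\partial_w$ for a directional derivative, we obtain
\begin{equation}\label{eq:kappa}
\lambda_j(p;v_0,\dots,v_j)=\lambda_j(p;v_0,\dots,v_{j-1},0)+\kappa_j\,\partial_{v_j}\tilde p(v_0).
\end{equation}
If $\kappa_j=0$, then row $j$ of $C$ involves only indices $\nu$ supported on $\{0,\dots,j-1\}$.

\begin{defn}
Let $1\le j\le n$, and let $v_0,\dots,v_{j-1}$ be independent, with span $V$. This tuple is \emph{degenerate for $\cP$} if $\lambda_0,\dots,\lambda_j$ are dependent for every choice of $v_j\in V$.
\end{defn}

\begin{lemma}\label{lem:forms}
Let $v_0,\dots,v_{j-1}$ be independent, with span $V$.
\begin{enumerate}
\item The forms $\lambda_0,\dots,\lambda_{j-1}$ are independent.
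\item If the tuple is degenerate for $\cP$, then these forms span
\[
\Lambda_V=\{p\mapsto\partial_w\tilde p(v_0): w\in V\}.
\]
If it is degenerate for $\cG$, then also $r>r_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The numbers $p_{\beta,\nu}(v)$ with $\nu$ supported on $\{0,\dots,j-1\}$ can be prescribed arbitrarily. So (1) follows from~\eqref{eq:C}. For the same reason, $\lambda_0,\dots,\lambda_j$ are independent if $\kappa_j=0$.

For a degenerate tuple we therefore have $\kappa_j\neq0$, and~\eqref{eq:kappa} shows that $\Lambda_V$ lies in the span of $\lambda_0,\dots,\lambda_{j-1}$. The form $p\mapsto\partial_w\tilde p(v_0)$ is nonzero for each nonzero $w\in\C^n$, as we see by taking $p=\ell^\delta$ with $\ell$ a general linear form. So $\dim\Lambda_V=j$, and the two spaces agree. In particular, $\lambda_0$ vanishes on polynomials that do not involve $x$. For $\cG$, this forces $r>r_0$ by~\eqref{eq:tilde}.
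\end{proof}

Now let $(f,G)\in\cF^n\times\cG$, and solve $x'=f(x,u(t))$ modulo $t^{n+1}$ with $x(0)=\rho w$, where $w\in\cO^n$ has reduction $\xi$. Picard iteration and~\eqref{eq:XY} show that $x(t)\in X^n$. Its reduced coordinates are
\begin{equation}\label{eq:rec}
v_0=\xi,\qquad v_{i+1}=\lambda_i(f;v_0,\dots,v_i)\quad(0\le i<n),
\end{equation}
where $\lambda_i$ is applied to each component of $f$. Evaluating $G$ along this solution gives
\begin{equation}\label{eq:Gamma}
\sum_{j=0}^nF_j(\rho w)\frac{t^j}{j!}=\sum_{j=0}^n\Gamma_j(w)z_j\in Y .
\end{equation}
The polynomials $\Gamma_j$ map $\cO^n$ to $\cO$, so they have coefficients in $\cO$. Their reductions are
\[
\gamma_j(\xi)=\lambda_j(G;v_0,\dots,v_j).
\]
These are polynomials in $(f,G,\xi)$ with coefficients in $k_0$. For large $r$ we have $\gamma_j=F_j^{\tp}/j!$.

\subsection{Absence of further cancellation}
Fix $\xi\ne0$. We adapt the usual stratification of matrices by the dimension of a cyclic subspace. For $1\le j\le n$, let $S_j(\xi)$ be the set of $f$ for which the vectors $v_0,\dots,v_{j-1}$ in~\eqref{eq:rec} are independent and $v_j$ lies in their span $V$. These sets partition $\cF^n$.

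\begin{lemma}\label{lem:strata}
The set $S_j(\xi)$ is irreducible of codimension $n-j$. Every independent tuple $v_0,\dots,v_{j-1}$ with $v_0=\xi$ occurs on it, together with every $v_j\in V$. The equations $\gamma_0(\xi)=\dots=\gamma_{n-1}(\xi)=0$ define a set of codimension at least $n$ in $\cF^n\times\cG$.
\end{lemma}

\begin{proof}
Prescribe $v_1,\dots,v_j$ with $v_0,\dots,v_{j-1}$ independent. By Lemma~\ref{lem:forms}(1), the equations~\eqref{eq:rec} for $i<j$ are $nj$ independent linear conditions on $f$. So an open subset of $\cF^n$ is an affine bundle over the space of such tuples. The condition $v_j\in V$ defines an irreducible subset of the base of codimension $n-j$. This proves the first two claims. For $f\in S_j(\xi)$, the equations $\gamma_0(\xi)=\dots=\gamma_{j-1}(\xi)=0$ are $j$ independent linear conditions on $G$, which proves the third.
\end{proof}

The vector $\xi$ has $n$ coordinates, so we need one more condition. The next lemma provides it, with one exception. Let $B_j(\xi)$ be the set of pairs $(f,G)$ with $f\in S_j(\xi)$ and $\gamma_0(\xi)=\dots=\gamma_n(\xi)=0$.

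\begin{lemma}\label{lem:dichotomy}
Suppose that $B_j(\xi)$ has codimension at most $n$. Then, for every $(f,G)\in B_j(\xi)$:
\begin{enumerate}
\item the tuple $v_0,\dots,v_{j-1}$ is degenerate for $\cG$, and also for $\cF$ if $2\le j<n$;
\item $\partial_wf^{\tp}(\xi)\in V$ and $\partial_wg^{\tp}(\xi)=0$ for all $w\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f\in S_j(\xi)$, the forms $\lambda_0,\dots,\lambda_n$ on $\cG$ have rank at least $j$. If the rank exceeded $j$ for one $f$, it would do so outside a proper closed subset of the irreducible set $S_j(\xi)$. Then $B_j(\xi)$ would have codimension at least $n+1$. So the rank is $j$ throughout $S_j(\xi)$.

Fix a tuple $v_0,\dots,v_{j-1}$. Every $v_j\in V$ occurs, so the tuple is degenerate for $\cG$. By Lemma~\ref{lem:forms}, $r>r_0$, and all the forms $\lambda_i$ on $\cG$ lie in $\Lambda_V$ whenever $f\in S_j(\xi)$ has this tuple. They span $\Lambda_V$, and $\tilde p=p^{\tp}$, so the claim about $g^{\tp}$ follows.

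Let $2\le j<n$, and assume that the tuple is not degenerate for $\cF$. For $v_j$ in a dense open subset of $V$, the forms $\lambda_0,\dots,\lambda_j$ on $\cF$ are then independent, so every $v_{j+1}\in\C^n$ occurs. By continuity, the forms on $\cG$ satisfy
\begin{equation}\label{eq:inLambda}
\lambda_0,\dots,\lambda_{j+1}\in\Lambda_V\qquad\text{for all }(v_j,v_{j+1})\in V\times\C^n .
\end{equation}
Since $V\ne\C^n$, equation~\eqref{eq:kappa} gives $\kappa_{j+1}=0$. Thus rows $0,\dots,j+1$ of the matrix $C$ for $\cG$ involve only indices $\nu$ supported on $\{0,\dots,j\}$. For such a row $i$ and a pair $(\beta,k)$, put
\[
Q(s_0,\dots,s_j)=\sum_{|\nu|=k}C_{i;\beta,\nu}\frac{k!}{\nu!}s^\nu .
\]
Then $\lambda_i(\beta\ell^k)=Q(\ell(v_0),\dots,\ell(v_j))$ for every linear form $\ell$.

Take $v_j=av_1$ with $a\in\C$; this lies in $V$ because $j\ge2$. The values $\ell(v_0),\dots,\ell(v_{j-1})$ are arbitrary. By~\eqref{eq:inLambda}, the polynomial $Q(s_0,\dots,s_{j-1},as_1)$ is zero if $(\beta,k)\ne(1,d)$, and is divisible by $s_0^{d-1}$ if $(\beta,k)=(1,d)$. As $a$ is arbitrary, the same holds for $Q$. So $j+2$ rows of $C$ are supported on the $j+1$ columns belonging to $b_0^{d-1}b_l$, for $0\le l\le j$. This contradicts~\eqref{eq:C} and proves (1).

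It remains to prove the claim about $f^{\tp}$. It is trivial for $j=n$. For $j=1$, Euler's identity gives $\partial_\xi f^{\tp}(\xi)=Df^{\tp}(\xi)=Dv_1\in V$. For $2\le j<n$, Lemma~\ref{lem:forms}(2) writes $\partial_wf^{\tp}(\xi)$ as a linear combination of the vectors $\lambda_i(f)=v_{i+1}$ with $i<j$, all of which lie in $V$.
\end{proof}

\begin{proposition}\label{prop:trans}
Assume that the coefficients of $(f,G)$ are algebraically independent over $k_0$, and let $r\ge r_0$.
\begin{enumerate}
\item The polynomials $\gamma_0,\dots,\gamma_n$ have no common zero $\xi\ne0$.
\item If $r$ is irrational, then each $\gamma_j$ is zero or homogeneous of degree $\varphi_j'(r)$, and $\gamma_0,\dots,\gamma_{n-1}$ have no common zero $\xi\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each part, the pairs $(f,G)$ that admit a common zero form a constructible set defined over $k_0$. It suffices to show that this set is not dense.

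(1) Let $E_\xi$ be the set of pairs for which some subspace $V\ni\xi$ satisfies Lemma~\ref{lem:dichotomy}(2). The Jacobian matrix of $f^{\tp}$ and the gradient of $g^{\tp}$ at $\xi$ together form a surjective linear function of $(f,G)$. The matrices for which $\xi$ generates a cyclic subspace of dimension $j$ have codimension $n-j$. Vanishing of the gradient on that subspace imposes $j$ more conditions. So $E_\xi$ has codimension at least $n$. It depends only on $[\xi]\in\PP^{n-1}$, and hence $\bigcup_\xi E_\xi$ is not dense. By Lemma~\ref{lem:dichotomy}, each $B_j(\xi)\setminus E_\xi$ has codimension at least $n+1$. The union of these sets over $\xi\in\C^n\setminus\{0\}$ is not dense either.

(2) Let $\K_0\subset\K$ be the field of series with rational exponents. Every column of $M$ is an integer power of $\rho$ times a vector over $\K_0$, and elimination preserves this form. So $z_j\in\rho^{k_j}\K_0[t]$ for some integer $k_j$. Then $\varphi_j(r)\in k_jr+\mathbb Q$, and $k_j=\varphi_j'(r)$ because $r$ is irrational.

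By~\eqref{eq:Gamma}, a nonzero coefficient of a monomial of degree $k$ in $\Gamma_j$ has degree in $(k-k_j)r+\mathbb Q$. It survives reduction only if $k=k_j$. So $\gamma_j$ is homogeneous for every $(f,G)$. The set of codimension at least $n$ in Lemma~\ref{lem:strata} therefore depends only on $[\xi]\in\PP^{n-1}$, and the union of these sets is not dense.
\end{proof}

\subsection{Proof of the main theorem}
Taking $r$ large in Proposition~\ref{prop:trans}(2), we find that
\begin{equation}\label{eq:top}
\Res(F_0^{\tp},\dots,F_{n-1}^{\tp})\ne0\quad\text{for generic models.}
\end{equation}

\begin{lemma}\label{lem:irred}
For a generic model, $P=R$ up to a scalar.
\end{lemma}

\begin{proof}
For $q\ge n$, let $W_q$ be the variety $F_0=\dots=F_q=0$ in the variables $x$, $u_i^{(j)}$, $y^{(j)}$ with $j\le q$. Solving successively for the $y^{(j)}$ shows that $W_q$ is an affine space. Let $\pi_q$ be the projection of $W_q$ that forgets $x$. By~\eqref{eq:top}, $\pi_q$ is finite and the zero set of $R$ is the irreducible hypersurface $\pi_n(W_n)$. Forgetting also $y^{(n)}$ maps $W_n$ onto an affine space with degree $N/d_n$, which is the degree of $R$ in $y^{(n)}$. Hence $P$ has order $n$ in $y$, and $R$ is a scalar multiple of $P^{\deg\pi_n}$.

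Differentiating $P=0$ expresses $y^{(n+1)},y^{(n+2)},\dots$ rationally in the signal variables and any higher derivatives of the inputs. The latter are algebraically independent over the function field of $W_n$. So $\deg\pi_q=\deg\pi_n$ for all $q$. By Nakayama's lemma, it suffices to find a fiber of some $\pi_q$ that is one reduced point.

Choose an equilibrium $(x^*,u^*)$, with $u^*=0$ in a control model. Generically one exists, and no other such equilibrium gives the same constant signals. Indeed, a pair of distinct equilibria with the same signals has $2n$ free coordinates and imposes $2n+1$ independent linear conditions on a control model. For a projection model, these numbers are $2n+1$ and $2n+2$.

Let $A=\partial f/\partial x$ and $c=\partial g/\partial x$ at the equilibrium. Models with a marked equilibrium form an irreducible variety, generically finite over the space of models, on which $(A,c)$ takes all values. So generically $c,cA,\dots,cA^{n-1}$ are independent.

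The fibers of $\pi_q$ over the constant signals of our equilibrium decrease with $q$, and so they stabilize. The resulting finite set is invariant under the flow of $x'=f(x,u^*)$. It thus consists of equilibria, and equals $\{x^*\}$. The fiber is reduced, because the gradient of $F_j$ in $x$ at this point is $cA^j$.
\end{proof}

We also need a standard form of Hensel's lemma.

\begin{lemma}\label{lem:hensel}
If the reductions of $n$ polynomials in $\cO[w_1,\dots,w_n]$ define a finite scheme of length $l$, then the polynomials have exactly $l$ common zeros in $\cO^n$, counted with multiplicity.
\end{lemma}

\begin{proof}
The ring $\cO$ is henselian. So the quotient algebra is a product $A_0\times A_1$, where $A_0$ is finite over $\cO$ and $A_1$ has empty special fiber \cite[Tag 04GG]{Stacks}. Near its special fiber the algebra is a relative complete intersection, and hence flat \cite[Tags 00ST and 00SW]{Stacks}. Thus $A_0$ is free of rank $l$. The zeros in $\cO^n$ are exactly the points of $A_0\otimes\K$.
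\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:irred}, we must compute $\deg_\omega R$. The resultant is a polynomial over $\mathbb Q$ in the signal variables and the coefficients of the model. Its generic support is therefore attained when the coefficients of $(f,G)$ are algebraically independent over $k_0$. For this choice, $\deg_\omega R$ is the degree of the value of $R$ in $\K$. By~\eqref{eq:top} and Proposition~\ref{prop:res}(2),
\[
\deg_\omega R=\sum_x\deg F_n(x),
\]
summed with multiplicity over the $N/d_n$ zeros $x\in\K^n$ of $F_0,\dots,F_{n-1}$. Write $\deg x=\max_i\deg x_i$.

Every such zero has $\deg x\ge r_0$. Otherwise, taking $r=r_0$ and $w=x/\rho$ would give $\gamma_0(0)=\tilde G(0)=0$, contrary to~\eqref{eq:tilde}. Now take $r=\deg x$, so that $w=x/\rho$ has reduction $\xi\ne0$. Equation~\eqref{eq:Gamma} gives $\Gamma_j(w)=0$ for $j<n$, and $F_n(x)t^n/n!=\Gamma_n(w)z_n$. By Proposition~\ref{prop:trans}(1), $\Gamma_n(w)$ has degree $0$. Hence
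\begin{equation}\label{eq:value}
\deg F_n(x)=\varphi_n(\deg x).
\end{equation}

Let $\zeta(r)$ be the number of zeros with $\deg x\le r$. This is the number of zeros of $\Gamma_0,\dots,\Gamma_{n-1}$ in $\cO^n$. For irrational $r>r_0$, we claim that
\begin{equation}\label{eq:count}
\zeta(r)=\varphi_0'(r)\cdots\varphi_{n-1}'(r).
\end{equation}
If some $\gamma_j$ with $j<n$ is a nonzero constant, then both sides are zero. Otherwise, by Proposition~\ref{prop:trans}(2), these $n$ forms vanish exactly at the origin. In particular none is the zero polynomial, and they define a scheme whose length is the product of their degrees. Lemma~\ref{lem:hensel} then gives~\eqref{eq:count}.

Finally, choose a large $r_1$ that exceeds every $\deg x$. By~\eqref{eq:value}, \eqref{eq:count}, and Lemma~\ref{lem:basic},
\[
\deg_\omega R=\sum_x\Bigl(d_nr_1-\int_{\deg x}^{r_1}\varphi_n'\,dr\Bigr)
=Nr_1-\int_{r_0}^{r_1}\zeta\,\varphi_n'\,dr=\int_0^{r_1}(N-\Pi)\,dr .
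\]
Since $\Pi=N$ beyond $r_1$, this is~\eqref{eq:main}.
\end{proof}

\section{Results on degrees and parameters}\label{sec:degrees}

\subsection{Degrees}
Call a subset of the nonnegative orthant \emph{down-closed} if, with any point $e$, it contains every $e'$ satisfying $0\le e'\le e$.

\begin{corollary}\label{cor:down}
For a generic model, $\Newt(P)$ is down-closed. Every model of the same kind and degree bounds, generic or not, has an input-output polynomial supported in this polytope.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:basic}(4), the polytope and its down-closure have the same support function. For the second claim, use the model to rewrite the monomials in the polytope in terms of states and derivatives of inputs. They become linearly dependent for generic $(f,g)$, and linear dependence is a closed condition.
\end{proof}

\begin{corollary}[Degree in each variable]\label{cor:deg}
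For $1\le k\le n+1$, put
\[
N_k=\prod_{j=0}^n\bigl(d_j-\lfloor j/k\rfloor a_k\bigr).
\]
For a generic control model, $0\le j\le n$, and $1\le k\le n$,
\[
\deg_{u_i}P=N,\qquad \deg_{y^{(j)}}P=\frac N{d_j},\qquad \deg_{u_i^{(k)}}P=\frac{N-N_k}{a_k}.
\]
For a generic projection model, $\deg_uP=N$ and, for $1\le k\le n+1$,
\[
\deg_{u^{(k)}}P=\frac N{d_{k-1}}+(N-N_k)\max\Bigl(0,\frac1{a_k}-\frac1{d_{k-1}}\Bigr).
\]
\end{corollary}

\begin{proof}
Give the variable in question weight $1$ and all others weight $0$. For $u_i$, parts (2) and (3) of Lemma~\ref{lem:basic} give degree $N$. For $y^{(j)}$ in a control model, $Y$ is spanned by the $\rho^{d_l}t^l$ and $Tt^j$. So $\Pi$ jumps from $0$ to $N$ at $r=1/d_j$.

For $u_i^{(k)}$, put $s=\rho^{D-1}t$ and $\eta=T^{\max(0,1-a_kr)}$. The $\cO$-span of the elements $\eta^{\lfloor j/k\rfloor}s^j$ is a ring. It contains $\rho^{-1}U$ and is closed under integration in $s$, so it contains $\rho^{-d}(X+U)^d$. Conversely, $\rho^{-1}(X+U)$ contains every $s^j$, hence $\eta s^k$, and hence by integration $\eta s^j$ for $j\ge k$. Products of $d$ such elements give $\eta^{\lfloor j/k\rfloor}s^j$ for $j\le dk$. In a control model, therefore,
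\[
\varphi_j(r)=d_jr+\lfloor j/k\rfloor\max(0,1-a_kr)\qquad\text{for }j\le\min(n,dk).
\]
It follows that $\Pi=N_k$ on $(0,1/a_k)$; when $n\ge dk$, both sides vanish because $d_{dk}=da_k$. Beyond $1/a_k$ we have $\Pi=N$.

In a projection model, $y(t)$ adds the generator $Tt^{k-1}$. This changes $\varphi_{k-1}$ to $\max(d_{k-1}r,1)$ and leaves the other displayed functions unchanged. So $\Pi$ becomes $0$ on $(0,1/d_{k-1})$ and is unchanged elsewhere. Now apply~\eqref{eq:main}.
\end{proof}

For instance, a generic control model with $n=2$, $d=3$, and $D=1$ has degree $21$ in $u_i'$, where the main theorem of~\cite{JL} gives the bound $27$. The next result confirms an expectation stated in \cite[Section 4]{MP2}.

\begin{corollary}\label{cor:simplex}
For a generic control model with no inputs, $\Newt(P)$ is the simplex $\{e\ge0:\sum_jd_je_j\le N\}$, where $e_j$ is the exponent of $y^{(j)}$.
\end{corollary}

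\begin{proof}
For $\omega(y^{(j)})=d_j$, Lemma~\ref{lem:basic} gives $\deg_\omega P=N$. The vertices of the simplex lie in $\Newt(P)$ by Corollaries~\ref{cor:down} and~\ref{cor:deg}.
\end{proof}

\begin{corollary}\label{cor:alg}
For a weight with entries in $\{0,\dots,W\}$, the generic value of $\deg_\omega P$ can be computed, with error probability at most $1/3$, in time polynomial in $n,m,d,D$, and $W$.
\end{corollary}

\begin{proof}
Each $\Delta_j$ has integer intercepts and integer slopes between $0$ and $(n+1)d_n$. So it suffices to evaluate $\Delta_j$ at the fractions $r\in[0,W]$ with denominator at most $(n+1)d_n$. The number of minors of $M$ is at most exponential in a polynomial, and their degrees are polynomially bounded. By the Schwartz--Zippel lemma, replacing the $c_z$ by random integers with polynomially many bits preserves the degrees of all minors, with the required probability.

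For $r=a/b$, the entries of $M$ then have polynomial size in $\mathbb Q[T^{1/b}]$. Gaussian elimination, pivoting always on an entry of largest degree, selects from any generating set of an $\cO$-module at most $n+1$ of the original generators with the same span. Start from $Z=\cO\rho+U$ and apply $Z\mapsto Z+\int_0^tZ^D$ a total of $n$ times, making such a selection after each sum or product of two modules. This yields $X+U$, and then $Y$, without listing all columns of $M$. The pivots of $Y$ give the $\Delta_j(r)$.
\end{proof}

\subsection{Symbolic parameters}
Following~\cite{MP2}, consider models
\begin{equation}\label{eq:param}
x'=f(\mu,x),\qquad y=g(\mu,x),
\end{equation}
with one or more constant parameters $\mu_i$. The degrees of $f$ and $g$ are at most $D$ and $d$ in $x$, and at most $D_\mu$ and $d_\mu$ in $\mu$. Now $P$ is an irreducible polynomial in $\mu,y,\dots,y^{(n)}$. Let $\ell_i$ and $e_j$ be the exponents of $\mu_i$ and $y^{(j)}$.

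\begin{theorem}\label{thm:param}
For a generic model~\eqref{eq:param}, $\Newt(P)$ is the set of $(\ell,e)\ge0$ that satisfy $\sum_jd_je_j\le N$ and
\[
\sum_i\ell_i+\sum_{j=0}^n(d_\mu+jD_\mu)e_j\ \le\ \sum_{j=0}^n(d_\mu+jD_\mu)\frac N{d_j}-\sum_{i=0}^{n-1}\bigl(d_\mu D^i+dD_\mu\,iD^{i-1}\bigr).
\]
\end{theorem}

Without the last sum, these are two of the inequalities in \cite[Theorem 1]{MP2}. That sum comes from a common factor of the coefficients of $R$, which we find first. Let $\mathcal A$ be the space of control models with $m=0$. An \emph{eigenvector} of $f^{\tp}$ is a point $[\xi]\in\PP^{n-1}$ with $f^{\tp}(\xi)\in\C\xi$.

\begin{proposition}\label{prop:gcd}
The models for which $g^{\tp}$ vanishes at an eigenvector of $f^{\tp}$ form an irreducible hypersurface in $\mathcal A$. Its reduced equation $H$ has degree $d\sum_{i<n}iD^{i-1}$ in $f$ and degree $\sum_{i<n}D^i$ in $g$. It is the greatest common divisor of the coefficients of $R\in\C[\mathcal A][y,\dots,y^{(n)}]$.
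\end{proposition}

\begin{proof}
Let $\mathcal B\subset\mathcal A\times\PP^{n-1}$ be defined by $F_0^{\tp}=\dots=F_n^{\tp}=0$. For general values of $y,\dots,y^{(n)}$ the $F_j$ have no common affine zero. So $R$ vanishes identically in these variables exactly over the image of $\mathcal B$. We apply the results of Section~\ref{sec:main} with $r$ large. Lemma~\ref{lem:strata} gives $\dim\mathcal B\le\dim\mathcal A-1$. Let $\mathcal B_j\subset\mathcal B$ be the part where $f\in S_j(\xi)$.

We claim that the image of $\mathcal B_j$ has codimension at least $2$ for $j\ge2$. This is clear for the contribution of those $\xi$ for which $B_j(\xi)$ has codimension at least $n+1$. For the other $\xi$, Lemma~\ref{lem:dichotomy} applies. A degenerate tuple of length $j\ge2$ has $\lambda_2\in\Lambda_V$, and for large $r$ this forces $\delta=1$. Indeed, if $\delta\ge2$, choose coordinates in which $v_0,v_1$ are the first two unit vectors. Then $p=x_1^{\delta-2}x_2^2$ has zero gradient at $v_0$, but $\lambda_2(p)\ne0$.

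So $d=1$, and either $j=n$ and $g^{\tp}=0$, or $D=1$. In both cases, Lemma~\ref{lem:dichotomy}(2) shows that all of $\PP(V)$ lies in the fiber of $\mathcal B$ over $(f,g)$. Models with a positive-dimensional fiber have codimension at least $2$, which proves the claim.

The set $\mathcal B_1$ is defined by $f^{\tp}(\xi)\in\C\xi$ and $g^{\tp}(\xi)=0$. It is a vector bundle over $\PP^{n-1}$, and is irreducible of dimension $\dim\mathcal A-1$. A generic $f^{\tp}$ has a finite nonempty set of eigenvectors~\cite{CS}, and a general $g^{\tp}$ vanishing at one vanishes at no other. So $\mathcal B_1$ maps birationally onto an irreducible hypersurface $H=0$, and the greatest common divisor is a positive power of $H$.

To find the degrees, projectivize the spaces of $f$ and of $g$. Let $h_f,h_g,h$ be the hyperplane classes of these spaces and of $\PP^{n-1}$. The eigenvector condition is the vanishing of a section of the bundle $\C^n/\C\xi$, whose total Chern class is $1/(1-h)$, twisted by $Dh+h_f$. Hence the class of $\mathcal B_1$ is
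\[
(dh+h_g)\sum_{i=0}^{n-1}h^{n-1-i}(Dh+h_f)^i .
\]
Its coefficient of $h^{n-1}$ is the class of $H=0$, which gives the stated degrees.

Finally, we show that $H^2$ does not divide $R$. At a general point of $\mathcal B_1$, with general values of the $y^{(j)}$, the homogenized $F_j$ have exactly one common zero. By Proposition~\ref{prop:res}(3), it suffices to show that their derivatives there, along $\PP^n$ and along one direction in $g$, span $\C^{n+1}$. This is an open condition, so one example is enough. Take all $y^{(j)}=0$ and
\[
f_i=c_ix_1^{D-1}x_i,\qquad g=x_1^{d-1}(x_0+\varepsilon x_1+x_2+\dots+x_n),
\]
where $x_0$ is the homogenizing variable and the numbers $c_0=0$, $c_1=1$, $c_2,\dots,c_n$ are distinct. For $\varepsilon=0$, the first unit vector is a common zero at infinity. The derivatives of $F_j$ there with respect to $x_0,\varepsilon,x_2,\dots,x_n$ are $\prod_{l<j}(d_l-1+c_i)$, for $i=0,\dots,n$. Their determinant is the Vandermonde determinant of the $c_i$, which is nonzero.
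\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:param}]
Write $R/H=\sum_ep_e(f,g)\prod_j(y^{(j)})^{e_j}$. By Proposition~\ref{prop:gcd}, the common zeros of the $p_e$ have codimension at least $2$ in $\mathcal A$. Evaluation at any fixed $\mu$ is a linear surjection from the models~\eqref{eq:param} onto $\mathcal A$. By a dimension count, the $p_e$ therefore remain coprime in $\C[\mu]$ after we substitute a generic model. Setting $\mu=0$ preserves the degree in the signal variables and gives an irreducible polynomial, by Lemma~\ref{lem:irred}. So the substituted polynomial is irreducible, and it equals $P$.

Replacing $(f,g,y^{(j)})$ by $(af,bg,a^jby^{(j)})$ multiplies $F_j$ by $a^jb$. By Proposition~\ref{prop:res}(1), a nonzero $p_e$ is thus bihomogeneous, with
\[
\deg_fp_e=\sum_jj\Bigl(\frac N{d_j}-e_j\Bigr)-\deg_fH,\qquad
\deg_gp_e=\sum_j\Bigl(\frac N{d_j}-e_j\Bigr)-\deg_gH .
\]
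After substitution, its degree in $\mu$ is at most $k(e)=D_\mu\deg_fp_e+d_\mu\deg_gp_e$. Its constant term and its coefficients of $\mu_i^{k(e)}$ are values of $p_e$ at generic points, so they are nonzero. By Corollary~\ref{cor:simplex}, the exponents $e$ with $p_e\ne0$ have convex hull $\{e\ge0:\sum d_je_j\le N\}$. Since $k(e)$ is an affine function of $e$, the polytope consists of the points over this simplex with $\ell\ge0$ and $\sum\ell_i\le k(e)$.
\end{proof}

\section{Examples: three-dimensional systems and published counts}\label{sec:examples}

The first case left open in~\cite{MP1} is that of projection models with $n=2$ and $d>D$. In the coordinates $(e_0,e_1,e_2,e_3)$, define
\begin{align*}
A_1&=(N,0,0,0),& A_2&=(0,0,0,dd_1),\\
A_3&=(dd_1(d-1),0,dd_1,0),& A_4&=(0,0,d(d+d_1-1),0),\\
B_1&=(0,d(3d+2D-4),0,0),& B_2&=(0,3d(d-1),dD,0),\\
C_1&=(d(d-1)(d-2),0,0,0),& C_2&=(0,(d-1)(d-2),0,0),\\
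C_3&=(0,-2d(d-1),0,d(d-1)).
\end{align*}

\begin{theorem}\label{thm:3d}
For a generic projection model with $n=2$ and $d>D$, $\Newt(P)$ is the smallest down-closed convex set containing the four points $A_i$ and the six points $B_i+C_j$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:down}, it suffices to find the vertices selected by positive weights $\omega=(\omega_0,\dots,\omega_3)$ outside finitely many hyperplanes. Put $\alpha_k=\omega_k-a_kr$ and $\tau=(d-D)r$. The condition $r>r_0$ means that $\alpha_0<0$ and $\alpha_1<\tau$; assume that it holds.

Let $s=\rho^{D-1}t$, and let $\hat u_k=\rho^{-a_k}u^{(k)}$, which has degree $\alpha_k$. By~\eqref{eq:XY}, $\rho^{-d}Y$ is generated by
\[
1,\quad s,\quad s^2,\quad \hat u_1s+\tfrac12\hat u_2s^2,\quad \hat u_1s^2,\quad\hat u_1^2s^2,\quad\rho^{D-d}\bigl(\hat u_2s+\tfrac12\hat u_3s^2\bigr).
\]
Taking minors, and using $\alpha_1<\tau$ to discard dominated terms, we get $\Delta_0=dr$ and
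\begin{align*}
\Delta_1&=(d+d_1)r+\max(0,\ \alpha_1,\ \alpha_2-\tau),\\
\Delta_2&=(d+d_1+d_2)r+\max(0,\ \alpha_2,\ 3\alpha_1,\ \alpha_3-\tau,\ \alpha_1+\alpha_3-\tau,\ 2\alpha_2-\tau).
\end{align*}
If the largest of the six terms is $0$, then $\Pi=N$. If it is $\alpha_2$, then $\alpha_2<\tau$ and $\Pi=dd_1(d-1)$. If it is $3\alpha_1$, then the maximum in $\Delta_1$ is $\alpha_1$, and $\Pi=d(d-1)(d-2)$. In the other three cases, $\varphi_1'=0$ or $\varphi_2'=0$.

Now let $r$ decrease from infinity. The maximum passes to terms of smaller slope. It cannot pass directly between $3\alpha_1$ and $\alpha_3-\tau$, since $\alpha_1>0$ would make the fifth term larger. Hence $\Pi$ stays zero once it vanishes. By~\eqref{eq:main}, $\deg_\omega P$ is the sum of the jumps of $\Pi$ times their locations. This sum is a linear form in $\omega$, whose coefficient vector is the selected vertex. The possible events and the running sums are as follows.
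\[
\begin{array}{llll}
\text{Largest term}&\text{Next event}&\text{Location}&\text{Running sum}\\ \hline
0&\alpha_0=0&\omega_0&A_1\\
0&\text{pass to }\alpha_3-\tau&\omega_3/d_2&A_2\\
0&\text{pass to }\alpha_2&\omega_2/a_2&(0,0,dd_1,0)\\
0&\text{pass to }3\alpha_1&\omega_1/D&B_1\\ \hline
\alpha_2&\alpha_0=0&\omega_0&A_3\\
\alpha_2&\text{pass to }\alpha_3-\tau&(\omega_3-\omega_2)/(d-1)&A_2\\
\alpha_2&\text{pass to }\alpha_1+\alpha_3-\tau&(\omega_1-\omega_2+\omega_3)/d_1&B_2+C_3\\
\alpha_2&\text{pass to }2\alpha_2-\tau&\omega_2/d_1&A_4\\
\alpha_2&\text{pass to }3\alpha_1&(3\omega_1-\omega_2)/(D+1)&B_2\\ \hline
3\alpha_1&\alpha_0=0&\omega_0&B_i+C_1\\
3\alpha_1&\alpha_1=\tau&\omega_1/d&B_i+C_2\\
3\alpha_1&\text{pass to }\alpha_1+\alpha_3-\tau&(\omega_3-2\omega_1)/(d-2)&B_i+C_3\\
3\alpha_1&\text{pass to }2\alpha_2-\tau&(2\omega_2-3\omega_1)/(d-2)&A_4
\end{array}
\]
The last row can only follow $B_2$. Indeed, after $B_1$ we have $\alpha_2<a_2\alpha_1/a_1<2\alpha_1$, and so $2\alpha_2-\tau<3\alpha_1$. For $d=2$ the last four rows are not needed: then $C_1=C_2=0$, and $B_1+C_3$ is the midpoint of $B_1$ and $A_2$. So every selected vertex is among the ten points.

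Conversely, $A_1$, $A_2$, and $A_4$ lie in the polytope by Corollaries~\ref{cor:down} and~\ref{cor:deg}. For the others, we choose $\omega$ by prescribing the $\alpha_k$ at $r=1$. If $0<3\alpha_1<\alpha_2<\tau$ and $\alpha_3=0$, the largest term is $\alpha_2$. Raising $\alpha_0$ or $\alpha_3$ until the corresponding event occurs gives $A_3$ or $B_2+C_3$. If $0<\alpha_1<\tau$, $0<\alpha_2<2\alpha_1$, and $\alpha_3=0$, the largest term is $3\alpha_1$. It is reached with sum $B_1$ or $B_2$ according as $\alpha_2/a_2$ is below or above $\alpha_1/a_1$. Both are possible, because $a_2<2a_1$. Taking $\alpha_0$ just below $0$, or $\alpha_1$ just below $\tau$, or $\alpha_3$ just below $2\alpha_1+\tau$, gives the remaining points.
\end{proof}

\begin{eg}[Example~\ref{ex:run2}, continued]
Mukhina and Pogudin computed the polytopes of random three-dimensional models in three cases with $d>D$ \cite[Table 1]{MP1}. Theorem~\ref{thm:3d} yields the additional inequalities below. Imposing them reduces the number of lattice points in the earlier bound to exactly the number found in those experiments.
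\[
\begin{array}{llrr}
(d,D)&\text{Additional inequalities}&\text{Before}&\text{After}\\ \hline
(2,1)&3e_0+4e_1+6e_2+8e_3\le36&271&261\\ \hline
(3,1)&3e_0+5e_1+9e_2+13e_3\le135&9520&8465\\
&e_0+3e_1+5e_2+7e_3\le75\\
&e_0+3e_1+3e_2+7e_3\le69\\ \hline
(3,2)&3e_0+7e_1+12e_2+17e_3\le216&25788&25399\\
&e_0+3e_1+5e_2+7e_3\le90\\
&2e_0+6e_1+9e_2+14e_3\le174
\end{array}
\]
\end{eg}

\begin{eg}
Consider~\eqref{eq:param} with $n=d=D=2$, one parameter, and $d_\mu=D_\mu=1$. The bound in~\cite{MP2} has $6088$ lattice points. The last sum in Theorem~\ref{thm:param} equals $5$, and the simplex of Corollary~\ref{cor:simplex} has $169$ lattice points. So $\Newt(P)$ has $6088-5\cdot169=5243$ lattice points, which is the number observed in \cite[Section 4]{MP2}.
\end{eg}

\section{Discussion}\label{sec:discussion}

For the models~\eqref{eq:control}, \eqref{eq:projection}, and~\eqref{eq:param}, our results give the smallest convex support bound that is valid for generic coefficients. For the first two kinds, the relations among Lie derivatives that support-based methods miss are all accounted for by the minors of the integral matrix.

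Three questions remain. In arbitrary dimension, Theorem~\ref{thm:main} describes the polytope by its support function, and we do not know a combinatorial list of its facets. We also have not determined which lattice points carry nonzero coefficients; the experiments in~\cite{MP1} indicate that not all of them do. Finally, our argument does not cover several outputs, or time-varying inputs with separate degree bounds in $x$ and $u$ as allowed in~\cite{JL}.

\end{document}
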